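\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{conclusion}{Conclusion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{How far nonholonomic dynamics is from being variational:\\ the exact number of hidden coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

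\begin{document}
\maketitle

\begin{abstract}
We ask whether the trajectories of a mechanical system with linear nonholonomic constraints are extremals of some variational problem. The new Lagrangian may be unrelated to the original one and may involve additional, hidden coordinates. For a system with $k$ degrees of freedom, $\fl{k/2}$ hidden coordinates always suffice locally. For every completely nonholonomic constraint, every kinetic energy and a generic potential, no smaller number suffices. If time may be changed, the exact number is $\fl{(k-1)/2}$. In particular, generic nonholonomic dynamics is not contained in the vakonomic dynamics of any regular Lagrangian. With two degrees of freedom the trajectories of a given energy are always, locally, geodesics of a Finsler metric; with three or more this generically fails. The obstruction is an explicit determinant, which we show to be non-zero for the Heisenberg system in a potential field.
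\end{abstract}

\section{Introduction}

\paragraph{State of the problem.}
A Lagrangian $L$ on a manifold $Q$ and a distribution $D\subset\T Q$ determine two families of curves. The \emph{nonholonomic} trajectories obey d'Alembert's principle and describe the physical motion. The \emph{vakonomic} ones are the extremals of the action among curves tangent to $D$. It has been known since Hertz \cite{Hertz} that the first family need not lie in the second. J\'o\'zwikowski and Respondek \cite{JR} ask when it does, and give criteria for Chaplygin systems and for systems on Lie groups.

A negative answer to their question shows only that one particular action functional fails. It does not justify the common saying that nonholonomic mechanics is not variational. Behind the comparison problem there are thus two more basic questions:
\begin{equation}\label{P1}\tag{P1}
\text{\textbf{Are the nonholonomic trajectories extremals of any variational problem on $Q$?}}
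\end{equation}
\begin{equation}\label{P2}\tag{P2}
\text{\textbf{If not, how many coordinates must be added to make them so?}}
\end{equation}
The variational problem is allowed to have other extremals as well. The earlier work falls into four groups.

\begin{itemize}
\item \emph{The same Lagrangian.} Criteria for the inclusion of the two dynamics are given in \cite{CM,Favretti,FB,JR}, and general procedures in \cite{CLMM,Lewis,LS}. Vershik and Faddeev observed that the two dynamics generically differ (see \cite{Alekseevsky}).

\item \emph{Another Lagrangian.} Without constraints, \eqref{P1} is the inverse problem of the calculus of variations, going back to Darboux \cite{Darboux} and Douglas \cite{Douglas}. Bloch, Fernandez and Mestdag \cite{BFM} found new Lagrangians for a class of nonholonomic systems containing the knife edge and the vertical disc. Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego \cite{BFMdD} expressed the constrained problem through isotropic submanifolds. A recent treatment is \cite{PMM}.

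\item \emph{Another metric.} Anahory Simoes, Marrero and Mart\'in de Diego \cite{AMM} showed that the kinetic nonholonomic trajectories issuing from one point are Riemannian geodesics on the submanifold which they sweep out. Belrhazi and Mestdag \cite{BM} derived conditions for a single metric to serve all trajectories.

\item \emph{More coordinates.} Doubling the variables makes any system variational, as in Bateman \cite{Bateman}. If $D$ has rank $k$, then Ma\~n\'e's Lagrangian \cite{Mane} of the nonholonomic vector field does so with $k$ additional coordinates.
\end{itemize}
These works provide criteria and examples. We know of none that decides \eqref{P1} for a typical system, or that gives a lower bound in \eqref{P2}.

\paragraph{Main ideas.}
Like \cite{JR}, we work with variations. Fix a trajectory and let $V_t$ be the $k$-dimensional space of its Jacobi fields that vanish at time $t$. A variational principle puts a skew-symmetric form on the Jacobi fields, and without hidden coordinates this form vanishes on every $V_t$. This is the isotropy condition of \cite{BFMdD}. We show that each hidden coordinate accounts for at most two units of the rank of the form on $V_t$. Consequently, if the curve $t\mapsto V_t$ lies in no hyperplane section of the Grassmannian, then many hidden coordinates are needed.

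To see that this is the generic situation, we treat the Hessian of the potential as a control in the Jacobi equation, as Rifford and Ruggiero \cite{RR} do for Hamiltonian flows. Without constraints the controls preserve a symplectic form. We prove that in the presence of a completely nonholonomic constraint they move $V_t$ in all directions of the Grassmannian.

\paragraph{Our results.}
The main result is Theorem~\ref{thm:main}. For every completely nonholonomic distribution of rank $k$, every kinetic energy and a generic potential, the local answer to \eqref{P2} is
$$\fl{k/2}\ \text{ if time is kept},\qquad \fl{(k-1)/2}\ \text{ if time may be changed}.$$
The upper bounds hold for all potentials and are attained by convex Lagrangians (Section~\ref{sec:upper}). The lower bounds hold for all regular Lagrangians, constrained or not (Sections~\ref{sec:lower} and~\ref{sec:generic}). They apply to every open set of initial conditions, however small, and they do not assume that the multipliers or the hidden coordinates depend continuously on the trajectory.

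Thus the generic answer to \eqref{P1} is negative (Corollary~\ref{cor:vak}), with exactly one exception: two degrees of freedom, when time may be changed. In Hertz's language, for $k=2$ the straightest paths are always locally shortest for a suitable Finsler metric, and for $k\geq3$ they generically are not (Corollary~\ref{cor:hertz}). Section~\ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prel}

All objects are $C^\infty$-smooth. Let $(Q,g)$ be a Riemannian manifold of dimension $n$, let $U\in C^\infty(Q)$, and let $\tau:D\to Q$ be a distribution of rank $k\geq2$. We call $D$ \emph{completely nonholonomic} if $k<n$ and its sections, with their iterated brackets, span $\T Q$. By $D_0$ we denote $D$ without its zero section, and a circle, as in $D^\circ$, denotes an annihilator. \emph{Generic} refers to a residual set in the Whitney $C^\infty$ topology.

\paragraph{Nonholonomic dynamics.}
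Let $\nabla^D$ and $\grad^D$ be the Levi-Civita derivative and the gradient, followed by the orthogonal projection to $D$. The nonholonomic trajectories of $L=\frac12g-U$ are the curves tangent to $D$ that satisfy
$$\nabla^D_{\dot\gamma}\dot\gamma=-\grad^DU .$$
In an orthonormal frame $e_1,\dots,e_k$ of $D$ this reads
\begin{equation}\label{eq:nh}
\dot q=v^ie_i(q),\qquad \dot v^i=b^i(q,v)-e_iU,
\end{equation}
with $b^i$ quadratic in $v$. These equations define a vector field $\Gamma$ on $D$, with local flow $\Phi_t$. We write $\gamma_x(t)=\tau(\Phi_tx)$. The energy $E=\frac12|v|^2+U$ is conserved, and we put $M_c=\{x\in D_0: E(x)=c\}$.

\paragraph{Variations.}
A \emph{variation} of a curve $\gamma$ tangent to $D$ is a solution $(\xi,\eta)$ of the linearization of the first equation in \eqref{eq:nh}:
\begin{equation}\label{eq:var}
\dot\xi=v^i\frac{\pa e_i}{\pa q}\,\xi+\eta^ie_i .
\end{equation}
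These are the vakonomic admissible variations of \cite{JR}. The curve is \emph{regular on $[a,b]$} if every vector of $\T_{\gamma(b)}Q$ equals $\xi(b)$ for some variation with $\xi(a)=0$ and with $\eta$ compactly supported in $(a,b)$. The next fact is standard.

\begin{lem}\label{lem:regular}
If $D$ is completely nonholonomic, then a short arc tangent to $D$ can be approximated in $C^\infty$ by arcs tangent to $D$ that are regular on every subinterval.
\end{lem}
\begin{proof}
Fix the initial point and describe arcs by the functions $v(t)$. For a given $[a,b]$, the attained vectors $\xi(b)$ form a space which contains $D_{\gamma(b)}$. Its dimension is lower semicontinuous in $v$. In any open set of $v$'s, choose $v$ where this dimension $d$ is largest, and choose $\eta_1,\dots,\eta_d$ producing a basis. For small $s$, the points reached at time $b$ with $v+\sum s_j\eta_j$ form a $d$-dimensional submanifold. By maximality its tangent spaces are the attained spaces, so they contain $D$. They then contain all brackets, and $d=n$. Hence regularity on $[a,b]$ is open and dense. Apply Baire's theorem to the intervals with rational ends.
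\end{proof}

\paragraph{Hidden coordinates.}
\begin{definition}\label{def:rep}
A \emph{Hamiltonian with $m$ hidden coordinates} is a function $H$ on an open subset of $\T^*\wh Q$, where $\wh Q\to Q$ is a submersion with $m$-dimensional fibres. Let $\Pi:\T^*\wh Q\to Q$ be the projection and $\phi_t$ the flow of the Hamiltonian field $X_H$.

We say that $H$ \emph{reproduces} $x\in D_0$ if $\Pi(\phi_tz)=\gamma_x(t)$ for some $z$ and all small $t\geq0$. It reproduces $x$ \emph{up to a change of time} if $\Pi(\phi_tz)=\gamma_x(\vartheta(t))$ with $\vartheta(0)=0$ and $\dot\vartheta>0$. We call $H$ \emph{convex} if its Hessian along the fibres of $\T^*\wh Q$ is positive definite.
\end{definition}

\begin{remark}\label{rem:vak}
A convex $H$ is locally the Legendre transform of a Lagrangian with positive definite Hessian in the velocities. In the other direction, let $\wh D\subset\T\wh Q$ be a distribution, possibly all of $\T\wh Q$. Call a Lagrangian $\wh L$ \emph{regular on $\wh D$} if its restriction to $\wh D$ has non-degenerate fibre Hessian. Its vakonomic extremals are the curves tangent to $\wh D$ that solve the Euler--Lagrange equations of $\wh L-\langle\lambda(t),\cdot\rangle$ for some multiplier $\lambda(t)\in\wh D^\circ$. The map $(v,\lambda)\mapsto p=\pa\wh L/\pa v-\lambda$ is a local diffeomorphism, and it turns these equations into Hamilton's equations for $\langle p,v\rangle-\wh L$ (see \cite{AKN}). So countably many Hamiltonians account for all vakonomic extremals of $\wh L$.
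\end{remark}

\section{An obstruction to variational principles}\label{sec:lower}

\paragraph{Full trajectories.}
Fix $x\in D_0$ and put
$$T=\T_xD,\qquad S=\Gamma(x),\qquad r_t=\dd_x(\tau\circ\Phi_t):T\to\T_{\gamma_x(t)}Q,\qquad V_t=\ker r_t .$$
Then $\dim T=n+k$, $\dim V_t=k$ and $r_tS=\dot\gamma_x(t)$. Let $\nu=\pa_{v^1}\wedge\dots\wedge\pa_{v^k}$. The $k$-vector $\nu_t=(\Phi_t^*\nu)(x)$ spans the line $\Lambda^kV_t$.

\begin{definition}
An arc $\Phi_tx$, $t\in[0,\delta]$, in $D_0$ is \emph{full} if the vectors $\nu_t$ span $\Lambda^kT$. The point $x$ is \emph{full} if
\begin{equation}\label{eq:wronski}
\det\big(\nu,\ \mathcal L_\Gamma\nu,\ \dots,\ \mathcal L_\Gamma^{N-1}\nu\big)(x)\neq0,\qquad N=\tbinom{n+k}{k}.
\end{equation}
\end{definition}

The determinant is the Wronskian of $\nu_t$ at $t=0$, so its vanishing does not depend on the frame. Full points form an open set, and every arc starting at a full point is full. If the system is real analytic, $Q$ is connected and one point is full, then almost every point is full.

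\begin{lem}\label{lem:full}
Along a full arc:
\begin{enumerate}[(i)]
\item every non-zero exterior form on $T$ of degree at most $k$ is non-zero on some $V_t$;
\item $\bigcap_t(V_t+\R S)=\R S$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), multiply the form by another one to obtain a non-zero $k$-form, which cannot annihilate all $\nu_t$. For (ii), a vector $w$ in the intersection satisfies $w\wedge S\wedge\nu_t=0$ for all $t$. Hence $w\wedge S\wedge\Lambda^kT=0$, and $w\wedge S=0$ because $k+2\leq\dim T$.
\end{proof}

\paragraph{Two lemmas.}
The first lemma counts the hidden coordinates. The superscript $\omega$ denotes the symplectic orthogonal.

\begin{lem}\label{lem:count}
Consider a full arc and a subspace $T'\subset T$ of codimension $0$ or $1$, and put $k'=k-\operatorname{codim}T'$. Let $\sigma:T'\to W$ be a linear map to a symplectic space $(W,\omega)$. Let $C_t\subset W$ be coisotropic subspaces with $\dim C_t/C_t^\omega=2m$. Suppose that for every $t$ with $V_t+T'=T$:
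\begin{enumerate}[(i)]
\item $\sigma$ maps $V_t\cap T'$ injectively into $C_t$;
\item $\sigma(T')+C_t=W$.
\end{enumerate}
Then $m\geq\fl{k'/2}$.
\end{lem}
\begin{proof}
Let $\Omega=\sigma^*\omega$ have rank $2r$, and put $j=\min(r,\fl{k'/2})$, so that $\Omega^j\neq0$. If $T'=T$, apply Lemma~\ref{lem:full}(i) to $\Omega^j$. If $T'=\ker\ell$ with $\ell\neq0$, extend $\Omega$ to $T$ and apply it to $\ell\wedge\Omega^j$. In both cases we find $t$ such that $V_t+T'=T$ and $\Omega^j$ is non-zero on the $k'$-dimensional space $V'=V_t\cap T'$.

Choose $A\subset V'$ of dimension $2j$ on which $\Omega$ is non-degenerate, and a Lagrangian subspace $A_0$ of $A$. Put $K=V'\cap\ker\Omega$, so that $\dim K\geq k'-2r$. The space $A_0\oplus K$ is isotropic, and we claim that $\sigma$ embeds it in $C_t/C_t^\omega$.

Indeed, let $\sigma(a+u)\in C_t^\omega$ with $a\in A_0$ and $u\in K$. Since $\sigma(A)\subset C_t$, we have $\Omega(a,A)=0$, and so $a=0$. Then $\sigma u$ is orthogonal to $\sigma(T')+C_t=W$, whence $\sigma u=0$ and $u=0$.

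An isotropic subspace of $C_t/C_t^\omega$ has dimension at most $m$, so $m\geq j+\dim K$. If $j=\fl{k'/2}$, we are done. Otherwise $j=r<\fl{k'/2}$, and $m\geq k'-r>\fl{k'/2}$.
\end{proof}

The second lemma replaces any assumption on how the point $z$ of Definition~\ref{def:rep} depends on $x$.

\begin{lem}\label{lem:sard}
Let $\pi:\mathcal N\to\mathcal M$ be a smooth map and $Z\subset\mathcal N$ the common zero set of a family of smooth functions. For $y\in Z$, let $K_y$ be the common kernel of their differentials. Then the set of values $\pi(y)$, $y\in Z$, for which $\dd\pi|_{K_y}$ is not surjective has measure zero.
\end{lem}
\begin{proof}
Let $Z_d=\{y\in Z:\dim K_y=d\}$. Near a point of $Z_d$ choose $\dim\mathcal N-d$ functions of the family with independent differentials. They define a $d$-dimensional submanifold $\Sigma$ that contains $Z$ locally, and $K_y=\T_y\Sigma$ for $y\in Z_d\cap\Sigma$. Countably many such $\Sigma$ cover $Z_d$. Apply Sard's theorem to each $\pi|_\Sigma$.
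\end{proof}

\paragraph{The lower bound.}
\begin{thm}\label{thm:lower}
Let $H$ be a Hamiltonian with $m$ hidden coordinates. The following sets are meagre and have measure zero:
\begin{enumerate}[(a)]
\item if $m<\fl{k/2}$, the set of full points of $D_0$ reproduced by $H$;
\item if $m<\fl{(k-1)/2}$, the set of full points of $D_0$ reproduced up to a change of time;
\item if $m<\fl{(k-1)/2}$, the set of full points of $M_c$ reproduced up to a change of time by curves in a fixed level of $H$, regarded as a subset of $M_c$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) In a chart of $Q$, consider the functions
$$F_t(x,z)=\Pi(\phi_tz)-\gamma_x(t),\qquad t\in[0,\delta],$$
on an open set of pairs $(x,z)$ where they are defined. Countably many such families suffice for their zero sets to contain all the pairs that occur in Definition~\ref{def:rep}. These zero sets are $\sigma$-compact, and a $\sigma$-compact set of measure zero is meagre. By Lemma~\ref{lem:sard} it is therefore enough to exclude a zero $(x,z)$ such that $x$ is full and $K_{(x,z)}$ projects onto $T$.

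Suppose that there is one. Put $W=\T_z\T^*\wh Q$ and $\rho_t=\dd_z(\Pi\circ\phi_t)$. A linear right inverse of the projection gives a map $\sigma:T\to W$ with
$$\rho_t\circ\sigma=r_t\qquad\text{for all }t\in[0,\delta].$$
The space $C_t=\ker\rho_t$ has codimension $n$. It is coisotropic, because it contains the preimage under $\dd\phi_t$ of the tangent space to a cotangent fibre, which is Lagrangian. Thus $\dim C_t/C_t^\omega=2m$. We have $\sigma(V_t)\subset C_t$, and $\sigma(T)+C_t=W$ since $r_t$ is onto. A vector of $\ker\sigma$ lies in every $V_t$, so it vanishes by Lemma~\ref{lem:full}(ii), as $S\notin V_t$. Lemma~\ref{lem:count} with $T'=T$ gives $m\geq\fl{k/2}$, a contradiction.

(b) Choose a coordinate $q^1$ with positive derivative along both curves. Now let $F_t$ be the difference of the points at which the two curves have advanced by $t$ in $q^1$. As before, we are reduced to a full point $x$ and a linear map $\sigma:T\to W$. If $\rho_t$ and $r_t$ refer to the same point $\gamma(t)$ of the common path, then
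$$\rho_t\circ\sigma\equiv r_t\pmod{\dot\gamma(t)} .$$
Put $T'=\ker(\dd H\circ\sigma)$ and $\overline W=\ker\dd H/\R X_H$. The space $\overline W$ is symplectic of dimension $2(n+m-1)$, and $\sigma$ induces $\overline\sigma:T'\to\overline W$.

The vector $\rho_tX_H$ is a non-zero multiple of $\dot\gamma(t)$. So $X_H\notin C_t\supset C_t^\omega$, which implies that $\rho_t$ is still surjective on $\ker\dd H$. It induces a surjection $\overline W\to\T_{\gamma(t)}Q/\R\dot\gamma(t)$, whose kernel $\overline C_t$ is the image of $C_t\cap\ker\dd H$. Being the reduction of a coisotropic subspace, $\overline C_t$ is coisotropic. Its codimension is $n-1$, so $\dim\overline C_t/\overline C_t^{\,\omega}=2m$.

Clearly $\overline\sigma(V_t\cap T')\subset\overline C_t$. If $V_t+T'=T$, then $r_t|_{T'}$ is onto, so $\overline\sigma(T')+\overline C_t=\overline W$. A vector of $\ker\overline\sigma$ lies in $V_s+\R S$ for all $s$, hence in $\R S$, so $\overline\sigma$ is injective on $V_t\cap T'$. Lemma~\ref{lem:count} gives $m\geq\fl{(k-1)/2}$.

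(c) Let $x$ range over $M_c$, and add the equation of the level of $H$ to the family $F_t$. We obtain $\sigma:\T_xM_c\to\ker\dd H$, and argue as in (b) with $T'=\T_xM_c$.
\end{proof}

The proof of (a) does not use that $H$ is autonomous. It applies equally to time-dependent Hamiltonians, all motions being started at $t=0$.

\section{Generic potentials}\label{sec:generic}

\begin{thm}\label{thm:generic}
Let $D$ be completely nonholonomic, let $g$ be any metric, and let $c\in\R$. For a generic potential $U$, the full points are dense in $M_c$. Consequently, for a generic $U$ they form an open dense subset of $D_0$.
\end{thm}

Along an arc in $D_0$ we use the following notation:
$$\eps=\dd_xE,\quad X=\ker\eps\subset T,\quad Y=S^\circ\subset T^*,\quad P_t=V_t\cap X,\quad R_t=(V_t+\R S)^\circ\subset Y .$$
Note that $\eps\notin R_t$ and $S\notin P_t$. Through $r_t$, the space $R_t$ is identified with the covectors $\alpha$ at $\gamma(t)$ that annihilate $\dot\gamma(t)$. Transporting the vertical vector $\sum_i\alpha(e_i)\pa_{v^i}$ back to $x$ gives a vector $\alpha^\sharp\in P_t$. The linear map $\sharp:R_t\to P_t$ is onto. Its kernel is $D^\circ_{\gamma(t)}$, which is \emph{non-zero} because $k<n$.

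We shall add functions $f$ to $U$. Locally an arc $\gamma$ is a graph $q'=\kappa(q^1)$. We take for $f$ a polynomial in $q'-\kappa(q^1)$, with coefficients depending on $q^1$, multiplied by a fixed cut-off function. On a slightly shorter arc this realizes any compatible values of $f$ and $\dd f$. With $f=0$ and $\dd f=0$ along $\gamma$, it realizes any family of Hessians annihilating $\dot\gamma$. The function $f$ depends continuously, in $C^\infty$, on these data and on the arc.

\paragraph{Choosing the trajectory.}
\begin{lem}\label{lem:prepare}
Let $O\subset D_0$ be an open set that meets $M_c$. After an arbitrarily small change of $U$, there is an arc in $O\cap M_c$, with embedded projection, such that for every subinterval $J$
\begin{equation}\label{eq:span}
\sum_{t\in J}P_t=X,\qquad \sum_{t\in J}R_t=Y .
\end{equation}
\end{lem}
\begin{proof}
Start with a short trajectory in $O\cap M_c$. Perturb it as a curve tangent to $D$, and shorten it, so that $\nabla^D_{\dot\gamma}\dot\gamma$ and $\dot\gamma$ are everywhere independent. By Lemma~\ref{lem:regular} we may also make it regular on every subinterval. Now change $U$ so that along the new curve
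$$U=c-\tfrac12|\dot\gamma|^2,\qquad \grad^DU=-\nabla^D_{\dot\gamma}\dot\gamma ,$$
leaving $\dd U|_{D^\perp}$ as it was. These conditions are compatible, and the change is small. The new curve is a trajectory of energy $c$.

The second equality in \eqref{eq:span} says that a Jacobi field of the form $\vartheta(t)\dot\gamma(t)$ on $J$ has constant $\vartheta$. Substituting $\gamma(t+s\vartheta(t))$ in the equation of motion and differentiating at $s=0$, we get $2\dot\vartheta\,\nabla^D_{\dot\gamma}\dot\gamma+\ddot\vartheta\,\dot\gamma=0$. So indeed $\dot\vartheta=0$.

For the first equality, let $J=[a,b]$. Take a variation $(\xi,\eta)$ with $\xi(a)=0$ and $\eta$ compactly supported in $(a,b)$, and put
$$\vartheta(t)=-\int_a^t\frac{\langle v,\eta\rangle+\dd U(\xi)}{|v|^2}\,\dd s .$$
Then $w=(\xi+\vartheta\dot\gamma,\ \eta+\dot\vartheta v+\vartheta\dot v)$ is again a variation, $w(a)=0$, and $\dd E(w)\equiv0$. Let $\widetilde w(t)=\dd\Phi_t^{-1}w(t)\in X$. Since \eqref{eq:var} is the first component of the Jacobi equation, the derivative of $\widetilde w$ lies in $V_t$, and hence in $P_t$. Therefore
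$$\xi(b)+\vartheta(b)\dot\gamma(b)\in r_b\Big(\sum_{t\in J}P_t\Big).$$
By regularity, this image is everything modulo $\dot\gamma(b)$. The kernel of $r_b|_X$ is $P_b$. So the first equality in \eqref{eq:span} holds as soon as some variation has $\xi(b)=0$ and $\vartheta(b)\neq0$.

Using regularity on the two halves of $J$, choose a variation with $\xi(a)=\xi(b)=0$ whose value at the midpoint is not in $D$. Add to $U$ a function that vanishes along $\gamma$ and whose differential there is a section $\lambda(t)$ of $D^\circ$. The curve remains a trajectory of energy $c$, and $\vartheta(b)$ changes by $-\int_J\lambda(\xi)|v|^{-2}\dd t$. Hence $\vartheta(b)\neq0$ for an open dense set of $\lambda$. By Baire's theorem, an arbitrarily small $\lambda$ serves all $J$ with rational ends.
\end{proof}

\paragraph{Operators of rank one.}
For $u\in T$ and $y\in T^*$, let $u\otimes y$ be the operator $w\mapsto y(w)u$. The next lemma is in the spirit of the classical description of groups generated by transvections \cite{McL}.

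\begin{lem}\label{lem:algebra}
Assume \eqref{eq:span} for all subintervals of an open interval $J$. Let $\g\subset\mathfrak{gl}(T)$ be the Lie algebra generated by the operators $\alpha^\sharp\otimes\alpha$, where $\alpha\in R_t$ and $t\in J$. Then for every $t_0\in J$ the natural map $\g\to\operatorname{Hom}(V_{t_0},T/V_{t_0})$ is onto.
\end{lem}
\begin{proof}
For $u\in X$ define the linear space
$$\Xi(u)=\{y\in Y:\ y(u)=0,\ u\otimes y\in\g\}.$$
Let $\alpha\in R_t$ and $\alpha^\sharp\neq0$. By polarization, $\Xi(\alpha^\sharp)$ contains $\R\alpha+\ker\sharp$. This is a subspace of $R_t$ of dimension at least $2$.

Call $u$ and $u'$ \emph{linked} if $\Xi(u)$ does not annihilate $u'$ and $\Xi(u')$ does not annihilate $u$. In that case take $y\in\Xi(u)$ with $y(u')=1$. For every $y'\in\Xi(u')$ with $y'(u)=0$ we have
$$[u\otimes y,\ u'\otimes y']=u\otimes y',$$
so $y'\in\Xi(u)$. By symmetry, for linked vectors
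\begin{equation}\label{eq:linked}
\Xi(u)\cap\Xi(u')=\Xi(u')\cap u^\circ=\Xi(u)\cap (u')^\circ\quad\text{is a hyperplane in both $\Xi(u)$ and $\Xi(u')$.}
\end{equation}

Consider the vector bundle of pairs $(t,\alpha)$ with $t\in J$ and $\alpha\in R_t$. By \eqref{eq:span}, each of the conditions
$$y(\alpha^\sharp)\neq0\quad(y\in Y\setminus\R\eps\text{ fixed}),\qquad \alpha(u)\neq0\quad(u\in X\setminus\R S\text{ fixed})$$
defines an open dense subset of it. Hence any non-zero $u_1\in P_{t_1}$ is linked to $\alpha^\sharp$ for an open dense set of pairs.

Fix such a $u_1$ and a vector $u_2=\alpha_2^\sharp$ linked to it, and write $\Xi_i=\Xi(u_i)$. Since $\dim(\Xi_1\cap R_{t_1})\geq2$, by \eqref{eq:linked} there is a non-zero $y\in\Xi_1\cap\Xi_2\cap R_{t_1}$. In particular $y\notin\R\eps$. For an open dense set of pairs $(t,\alpha)$, the vector $u_3=\alpha^\sharp$ is linked to $u_1$ and $u_2$ and satisfies $y(u_3)\neq0$.

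The hyperplanes $\Xi_3\cap\Xi_1$ and $\Xi_3\cap\Xi_2$ of $\Xi_3$ are then distinct. Otherwise both would equal $\Xi_1\cap\Xi_2$ for reasons of dimension, whereas $y\notin\Xi_3$. So they span $\Xi_3$, and $\alpha\in\Xi_3\subset\Xi_1+\Xi_2$. These $\alpha$ span $Y$. Thus $\Xi_1+\Xi_2=Y$, and $\Xi_1$ is a hyperplane in $Y$. We have proved that
$$\Xi(u)=Y\cap u^\circ\qquad\text{for all non-zero }u\in P_t,\ t\in J .$$

If in addition $u\notin V_{t_0}+\R S$, then every linear form $\varphi$ on $V_{t_0}$ extends to an element of $Y\cap u^\circ$. So the image of $\g$ contains $(u\bmod V_{t_0})\otimes\varphi$. As $\dim X=n+k-1>k+1$, the space $V_{t_0}+\R S$ does not contain $X$. By \eqref{eq:span} such vectors $u$ are therefore dense in $\bigcup_tP_t$, and they span $X$. Finally, $X+V_{t_0}=T$.
\end{proof}

\paragraph{The Hessian as a control.}
\begin{lem}\label{lem:control}
An arc as in Lemma~\ref{lem:prepare} becomes full after adding to $U$ an arbitrarily small function $f$ with $f=0$ and $\dd f=0$ along $\gamma$.
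\end{lem}
\begin{proof}
Such an $f$ changes neither the trajectory nor its energy. Let $h=(h_t)$ be the family of its Hessians along $\gamma$. By \eqref{eq:nh}, the new linearized flow is $\dd\Phi_t\circ\Psi^h_t$, where
$$\dot\Psi^h_t=a_h(t)\Psi^h_t,\qquad\Psi_0^h=\mathrm{id}.$$
Here $a_h(t)$ is linear in $h_t$ and equals $-\alpha^\sharp\otimes\alpha$ when $h_t=\alpha\otimes\alpha$, $\alpha\in R_t$. The new curve of $k$-vectors is $(\Psi_t^h)^{-1}\nu_t$.

For an open subinterval $J$, let $B_J$ be the space of all $\beta\in\Lambda^kT^*$ such that
$$\beta\big((\Psi_t^h)^{-1}\nu_t\big)=0\quad\text{for all $t\in J$ and all $h$ compactly supported in $J$.}$$
We claim that $B_J=0$ for every $J$. Shrinking $J$ can only enlarge $B_J$. So we may assume that $B_{J'}=B_J$ for all $J'\subset J$.

Let $h$ be compactly supported in $J$, and let $\Psi$ be the final value of $\Psi_t^h$. Let $J'\subset J$ lie to the right of the support of $h$. For $h'$ supported in $J'$ and $t\in J'$ we have $\Psi_t^{h+h'}=\Psi_t^{h'}\Psi$. Hence $\beta\in B_J$ implies $\beta\circ\Psi^{-1}\in B_{J'}=B_J$. Replace $h$ by $sh$ and differentiate at $s=0$: the space $B_J$ is invariant under $\int a_h\,\dd t$. Concentrating $h$ near one instant, we see that it is invariant under each $\alpha^\sharp\otimes\alpha$. It is thus invariant under the connected group with Lie algebra $\g$.

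The elements of $B_J$ vanish on $V_{t_0}$ for $t_0\in J$, and hence on the whole orbit of $V_{t_0}$. By Lemma~\ref{lem:algebra} this orbit is open in the Grassmannian. So $B_J=0$, as claimed.

Now take $N=\dim\Lambda^kT$ consecutive disjoint intervals $J_1,\dots,J_N$. We choose $h$ on $J_j$, and $t_j\in J_j$, successively, so that the vectors $(\Psi^h_{t_j})^{-1}\nu_{t_j}$ are independent. At step $j$, let $\beta\neq0$ annihilate the earlier vectors, and let $\Psi$ be the value of $\Psi^h_t$ at the beginning of $J_j$. Since $\beta\circ\Psi^{-1}\notin B_{J_j}$, there is a choice for which $\beta$ does not annihilate the new vector. Later choices do not affect earlier vectors.

If $h$ is replaced by $sh$, the determinant of these $N$ vectors is a real analytic function of $s\in\R$. It is non-zero at $s=1$, and hence for all small $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
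Let $O$ run through a countable base of open sets of $D_0$. Let $\mathcal U_O$ be the set of potentials for which $O\cap M_c$ contains a full arc. This set is open: fullness is witnessed by $N$ instants, and the energy can be restored by rescaling the initial velocity. By Lemmas~\ref{lem:prepare} and~\ref{lem:control}, its closure contains every potential for which $O$ meets $M_c$. A generic $U$ lies on the boundary of no $\mathcal U_O$. For such a $U$, every non-empty open subset of $M_c$ contains a full arc.

Suppose that some non-empty open subset of $M_c$ has no full point. Let $i<N$ be the least index for which $\nu,\dots,\mathcal L_\Gamma^i\nu$ are dependent throughout this subset. On a smaller non-empty open set, $\mathcal L_\Gamma^i\nu$ is a smooth linear combination of its predecessors. Along any arc in that set, $\nu_t$ solves a scalar linear differential equation of order $i$, so it spans at most $i$ dimensions. No such arc is full, which is a contradiction.

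The last assertion follows by taking all rational $c$, since $E$ is a submersion on $D_0$.
\end{proof}

\section{Construction of variational principles}\label{sec:upper}

In this section $D$ and $U$ are arbitrary. A dot denotes the derivative along $\Gamma$, and $\delta_w$ the derivative along a vector $w$.

\paragraph{Any number of degrees of freedom.}
\begin{prop}\label{prop:embed}
Let $\tau:M\to Q$ be a submersion with $l$-dimensional fibres, $\Gamma$ a vector field on $M$, and $x_0\in M$ a point where $\dot q\neq0$. If $l$ is odd, assume that $\delta_a\dot q\notin\R\dot q$ for some vertical vector $a$ at $x_0$. Put $m=\fl{l/2}$.

Then near $x_0$ there are an embedding $\iota:M\to\T^*(Q\times\R^m)$ with $\Pi\circ\iota=\tau$, and a convex Hamiltonian $H$, such that
$$H\circ\iota=0,\qquad X_H\circ\iota=\iota_*\Gamma .$$
If the data depend smoothly on a parameter, so do $\iota$ and $H$.
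\end{prop}
\begin{proof}
Choose coordinates centred at $\tau(x_0)$ with $\dot q^1(x_0)>0$. By the flow-box theorem, every covector at $x_0$ that annihilates $\Gamma$ is the differential of a local first integral. Since $\Gamma$ is not vertical, such covectors restrict to arbitrary linear forms on the vertical space.

We first construct functions $p=(p_1,\dots,p_n)$ and $\R^m$-valued functions $\mu,\pi$, the latter two vanishing at $x_0$, such that
\begin{equation}\label{eq:theta}
\theta=p\,\dd q+\pi\,\dd\mu\qquad\text{satisfies}\qquad i_\Gamma\dd\theta=0 .
\end{equation}
If $l=2m$, take $p=0$ and let $\mu,\pi$ be first integrals that are coordinates on the fibres.

If $l=2m+1$, choose first integrals $I,J$ with values in $\R^m$ and a scalar first integral $s$, which together are coordinates on the fibres, with $\delta_aI=\delta_aJ=0$ and $\delta_as=1$. Choose $\zeta\in\T_{\tau(x_0)}^*Q$ with $\zeta(\dot q)=0$ and $\zeta(\delta_a\dot q)=1$, and a first integral $r$ with $\dd r=\tau^*\zeta$ at $x_0$. The form $\theta_0=J\,\dd I+s\,\dd r$ satisfies $i_\Gamma\dd\theta_0=0$. On the vertical space at $x_0$ the form $\dd\theta_0$ has kernel $\R a$. So it has rank $2m$ on all nearby fibres.

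By Darboux's theorem with parameters, $\dd\theta_0=\dd\pi\wedge\dd\mu$ on the fibres for suitable $\mu,\pi$, and then $\delta_a\mu=\delta_a\pi=0$. By Poincar\'e's lemma with parameters, $\theta_0$ differs by an exact form from a form $\theta$ as in \eqref{eq:theta}. Computing $i_a\dd\theta$ from both expressions gives $\delta_ap=\zeta$.

In both cases $\iota=(q,\mu,p,\pi)$ is an immersion at $x_0$. On the space $K$ of vertical vectors $w$ at $x_0$ with $\delta_w\mu=0$, consider the quadratic form
$$b(w)=\langle\delta_wp,\delta_w\dot q\rangle+\langle\delta_w\pi,\delta_w\dot\mu\rangle .$$
The kernel of $\dd\pi$ on $K$ is zero for even $l$. For odd $l$ it is $\R a$, and $b(a)=1$. Make the substitution
$$\mu\mapsto\mu+\kappa q^1\pi,\qquad p_1\mapsto p_1-\tfrac\kappa2|\pi|^2 .$$
It adds $\dd(\frac\kappa2q^1|\pi|^2)$ to $\theta$, leaves $\dd\iota$ unchanged at $x_0$, and adds $\kappa\dot q^1|\delta_w\pi|^2$ to $b(w)$. For large $\kappa$ the form $b$ is thus positive definite.

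Let $\omega=\dd p\wedge\dd q+\dd\pi\wedge\dd\mu$, and describe $\iota(M)$ by independent equations $y^j=0$. By \eqref{eq:theta}, the covector $-i_{\iota_*\Gamma}\omega$ annihilates the tangent spaces of $\iota(M)$. So it equals $\sum c_j\dd y^j$ along $\iota(M)$, for some smooth functions $c_j$. Put
$$H=\sum c_jy^j+C\sum(y^j)^2 .$$
Then $H\circ\iota=0$ and $X_H\circ\iota=\iota_*\Gamma$. The vectors at $\iota(x_0)$ tangent both to the cotangent fibre and to $\iota(M)$ form the space $\iota_*K$. Differentiating $\pa H/\pa(p,\pi)=(\dot q,\dot\mu)$ along $w\in K$ shows that the fibre Hessian of $H$ on this space is $b$. Hence $H$ is convex near $\iota(x_0)$ for large $C$. All steps depend smoothly on parameters.
\end{proof}

\begin{thm}\label{thm:upper}
Every $x_0\in D_0$ has a neighbourhood all of whose points are reproduced by one convex Hamiltonian with $\fl{k/2}$ hidden coordinates. Up to a change of time, $\fl{(k-1)/2}$ hidden coordinates suffice.
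\end{thm}
\begin{proof}
For the first claim apply Proposition~\ref{prop:embed} to $M=D$. For the second apply it to $M=M_c$, with $l=k-1$ and with $c$ near $c_0=E(x_0)$ as a parameter. This gives convex Hamiltonians $H_c$. Define
$$G(z,c)=H_c\big(z-\kappa(c-c_0)\,\dd q^1\big).$$
The shift is symplectic and preserves the base point, so the zero level of $G(\cdot,c)$ reproduces the points of $M_c$ near $x_0$. For large $\kappa$ we have $\pa_cG=\pa_cH_c-\kappa\dot q^1<0$ at $(\iota(x_0),c_0)$. Thus $G(z,H(z))=0$ defines a function $H$.

On $\{H=c\}$, the field $X_H$ is a positive multiple of the Hamiltonian field of $G(\cdot,c)$. Differentiating the defining equation twice shows that the fibre Hessian of $H$ is positive definite on the kernel of its fibre derivative. Therefore $\exp(\kappa'H)$ is convex near $\iota(x_0)$ for large $\kappa'$, and it has the same oriented orbits as $H$.
\end{proof}

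\paragraph{Two degrees of freedom.}
For $k=2$ the last theorem needs no hidden coordinates. In this case one can also treat all directions of motion at once. The construction adapts the Crofton formula used for Finsler surfaces by \'Alvarez Paiva and Berck \cite{AB}.

\begin{thm}\label{thm:finsler}
Let $k=2$, $q_0\in Q$ and $c>U(q_0)$. On a neighbourhood of $q_0$ there is a smooth, strongly convex Finsler metric for which all nonholonomic trajectories of energy $c$ are reparametrized geodesics.
\end{thm}
\begin{proof}
Choose coordinates centred at $q_0$ with $e_i(q_0)=\pa_{q^i}$ for $i=1,2$. On $M_c$ write $v=|v|(\cos\varphi,\sin\varphi)$, and put
$$u=q^1\cos\varphi+q^2\sin\varphi,\qquad w=\pa_\varphi u .$$
On the circle $\{q=0\}$ we have $\dot u>0$ and $\dot w=0$. Near this circle the hypersurface $\{u=0\}$ is therefore transverse to $\Gamma$. Let $\alpha$ (with values in $S^1$) and $r$ be the first integrals that equal $\varphi$ and $w$ on it. Then $\alpha=\varphi+O(|q|)$ and $r=w+O(|q|^2)$.

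The map $\varphi\mapsto\varphi+\pi$ reverses the flow and changes the signs of $u$ and $w$. So it changes the sign of $r\,\dd\alpha$, while preserving the orientation of the fibres. The integral of $r\,\dd\alpha$ over each fibre is thus zero. Let $f$ be the solution of $\pa_\varphi f=r\,\pa_\varphi\alpha$ with zero mean on each fibre. Then $f=u+O(|q|^2)$, and
$$\theta=\dd f-r\,\dd\alpha=p(q,\varphi)\,\dd q,\qquad i_\Gamma\dd\theta=0,\qquad p(0,\varphi)=(\cos\varphi,\sin\varphi,0,\dots,0).$$
For small $q$, the map $\iota=(q,p)$ embeds $M_c$ as a submanifold $\Sigma\subset\T^*Q$. Also $\langle\pa_\varphi p,\dot q\rangle=\dd\theta(\pa_\varphi,\Gamma)=0$.

We seek $H$ with $H=0$ and $\pa H/\pa p=\dot q/|v|$ on $\Sigma$. The last identity shows that these conditions are compatible. The function $H_0=\frac12(|p|^2-1)$ satisfies them over $q=0$. Take coordinates $(q,\varphi,y)$ on a tubular neighbourhood of $\Sigma=\{y=0\}$, and set
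$$H=H_0+\chi(y)\Big(c_0(q,\varphi)+\sum_jc_j(q,\varphi)y^j\Big),$$
where $\chi$ is a cut-off function equal to $1$ near $0$. The conditions determine $c_0$ and the $c_j$, which vanish at $q=0$. For small $q$, the set $\{H=0\}$ in each fibre is therefore a strongly convex hypersurface around the origin. It is the dual unit sphere of a Finsler metric.

Along $\Sigma$, the vector $X_H-\iota_*\Gamma/|v|$ is vertical. It is also symplectically orthogonal to $\T\Sigma$, which projects onto $\T Q$. So it vanishes, and the trajectories are reparametrized geodesics.
\end{proof}

\section{The comparison problem for arbitrary Lagrangians}\label{sec:main}

We can now answer \eqref{P1} and \eqref{P2}.

\begin{thm}\label{thm:main}
Let $D$ be a completely nonholonomic distribution of rank $k$ on a Riemannian manifold $(Q,g)$.
\begin{enumerate}[(a)]
\item For every potential, the nonholonomic dynamics is reproduced near any point of $D_0$ by a convex Hamiltonian with $\fl{k/2}$ hidden coordinates. Up to a change of time it is reproduced by one with $\fl{(k-1)/2}$ hidden coordinates.
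\item For a generic potential both numbers are optimal. Every Hamiltonian with fewer hidden coordinates reproduces, in the respective sense, only a meagre subset of $D_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is Theorem~\ref{thm:upper}. For generic $U$ the points that are not full form a nowhere dense set, by Theorem~\ref{thm:generic}. Part (b) now follows from Theorem~\ref{thm:lower}.
\end{proof}

The residual set of potentials does not depend on the Hamiltonian. By Remark~\ref{rem:vak} and Baire's theorem, the case $m=0$ gives the following.

\begin{cor}[vakonomic dynamics]\label{cor:vak}
Let $D$ be completely nonholonomic and $U$ generic. Let $D'\supset D$ be any distribution, for instance $D$ or $\T Q$, and let $L'$ be any Lagrangian regular on $D'$. Then no non-empty open set of nonholonomic trajectories consists of vakonomic extremals of $(L',D')$. If $k\geq3$, this remains true up to a change of time.
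\end{cor}

The \emph{straightest paths} of $(g,D)$ are its nonholonomic trajectories for $U=0$.

\begin{cor}[straightest and shortest paths]\label{cor:hertz}
Let $D$ be completely nonholonomic.
\begin{enumerate}[(a)]
\item If $k=2$, then for every $g$ the straightest paths are, near any point of $Q$, reparametrized geodesics of a Finsler metric.
\item If $k\geq3$, then for a generic metric in any conformal class, no non-empty open set of straightest paths consists of reparametrized geodesics of a Finsler metric, or of reparametrized normal geodesics of a sub-Riemannian metric.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is Theorem~\ref{thm:finsler}. For (b), the Levi-Civita acceleration of $e^{2u}g$ is
$$\nabla_{\dot\gamma}\dot\gamma+2\,\dd u(\dot\gamma)\dot\gamma-|\dot\gamma|^2\grad u .$$
So the straightest paths of $e^{2u}g$ are the reparametrized trajectories of energy $0$ for the metric $g$ and the potential $U=-\frac12e^{2u}$. These potentials form an open set. The geodesics in question are projections of orbits in one level of a Hamiltonian on $\T^*Q$. Apply Theorem~\ref{thm:generic} with $c=0$ and Theorem~\ref{thm:lower}(c) with $m=0$.
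\end{proof}

\begin{remark}[relation to earlier results]
For a generic potential, Corollary~\ref{cor:vak} shows that the inclusion studied in \cite{CM,Favretti,FB,JR} cannot be restored by any other choice of a regular Lagrangian. It also shows that the constrained inverse problem of \cite{BFMdD,BFM} generically has no regular solution. The Lagrangians of \cite{BFM} were found for special systems with two degrees of freedom. Once time may be changed, every such system has a convex Lagrangian locally. Finally, Corollary~\ref{cor:hertz}(b) shows that the metrics of \cite{AMM}, which depend on the initial point, generically cannot be replaced by a single metric when $k\geq3$, even a Finsler one.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[The Heisenberg system in a potential field]
Consider the constraint $\dot z=y\dot x-x\dot y$ and the Lagrangian
$$L=\tfrac12\big(\dot x^2+\dot y^2+(\dot z-y\dot x+x\dot y)^2\big)-U .$$
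If $U=U(x,y)$, every nonholonomic trajectory is vakonomic \cite{JR}. We exhibit a potential for which no Lagrangian works.

Use polar coordinates $(r,\phi)$ on the universal cover of $\{r>0\}$. Put $w=z+\phi$ and $\ell=r^2\dot\phi$, and take
$$U=(r-1)-\tfrac32(r-1)^2+\tfrac12w(2-r).$$
The nonholonomic equations are
$$\ddot r=\ell^2r^{-3}-U_r,\qquad\dot\ell=(r^2-1)U_w,\qquad\dot w=(r^{-2}-1)\ell,\qquad\dot\phi=\ell r^{-2}.$$
They have the solution $r=\ell=1$, $w=0$, $\phi=t$. Along it introduce the variables
$$\rho=\delta r,\quad a=\delta\dot r,\quad b=2\delta\ell+\tfrac12\delta w,\quad e=\delta\ell+\tfrac12\delta w,\quad\psi=\delta\phi-a+2b .$$
The Jacobi equation has constant coefficients:
$$\dot\rho=a,\quad\dot a=b,\quad\dot b=\rho;\qquad\dot\psi=-e,\quad\dot e=0 .$$
Let $A$ be its matrix, and let $T=T_1\oplus T_0$ be the splitting into these two blocks. The vertical space is spanned by $\pa_a-\pa_\psi$ and $2\pa_b+\pa_e+4\pa_\psi$. Up to a constant factor,
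$$\nu=2\,\pa_a\wedge\pa_b+\big(\pa_a\wedge\pa_e+(4\pa_a+2\pa_b)\wedge\pa_\psi\big)-\pa_\psi\wedge\pa_e .$$
Condition \eqref{eq:wronski} says that $\nu$ is a cyclic vector for $A$, acting on $\Lambda^2T$ as a derivation.

The three terms lie in $\Lambda^2T_1$, $T_1\wedge T_0$ and $\Lambda^2T_0$. The eigenvalues of $A$ on these spaces are the cube roots of $-1$, the cube roots of $1$, and $0$. As these sets are disjoint, it suffices to check each term separately.
\begin{itemize}
\item $A$ maps $\pa_a\wedge\pa_b$ to $\pa_\rho\wedge\pa_b$, and this to $\pa_\rho\wedge\pa_a$. So the first term is cyclic.
\item The second term is cyclic modulo $T_1\wedge\pa_\psi$. The operator $A^3-1$ maps it to $-3\,\pa_b\wedge\pa_\psi$, which is cyclic in $T_1\wedge\pa_\psi$.
\item The third term is non-zero.
\end{itemize}
The points of this solution are thus full. The system is analytic, so almost every point is full.
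\end{example}

\begin{conclusion}
For every Lagrangian regular on $D$, almost no trajectory of this system is a vakonomic extremal. Locally, one hidden coordinate or a change of time makes the system variational.
\end{conclusion}

\begin{example}[Rolling bodies]
The constraints of the Chaplygin sleigh ($n=3$) and of the unicycle ($n=4$) are completely nonholonomic of rank $2$. Those of a ball and of a tilting disc rolling on a plane ($n=5$) are completely nonholonomic of rank $3$. Theorem~\ref{thm:main} applies for every distribution of mass.
\end{example}

\begin{conclusion}
In a generic potential each of these four systems needs exactly one hidden coordinate. A change of time removes this need for the sleigh and the unicycle, but not for the ball and the disc.
\end{conclusion}

\section*{Conclusions}

The failure of Hamilton's principle for nonholonomic systems is not due to a poor choice of Lagrangian. For a generic potential, a system with $k$ degrees of freedom becomes variational only after $\fl{k/2}$ coordinates are added, or $\fl{(k-1)/2}$ if time may be changed. For a given system, the non-vanishing of the determinant \eqref{eq:wronski} certifies these lower bounds.

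Two questions remain open. Our constructions are local, and the global number of hidden coordinates may be larger, although $k$ always suffice. Moreover, the generic potentials of Theorem~\ref{thm:generic} are not required to respect any symmetry. We have not determined the corresponding numbers within classes of invariant systems, such as the classical Chaplygin systems.

\end{document}
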